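# Identifying Demand with Cost Shocks Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flexible demand for $J$ products is thought to require $2J$ sources of variation: $J$ price instruments, and $J$ characteristics that are either exogenous or good proxies for demand shocks. I show that mixed logit demand requires no variation in characteristics and only two cost shocks, for any $J$ and almost any exposure of products to the shocks. The shocks globally identify the nonparametric joint distribution of random coefficients, including the one on price. Firm conduct is unknown and completeness is not assumed. One shock is not enough. The shocks must be large unless supply satisfies a smoothness condition, in which case they can be arbitrarily small. When prices admit a control function, cost shocks also identify demand without logit errors.

## 1 Introduction

Merger simulations, tax incidence calculations, and tests of conduct all rest on estimates of how consumers substitute among products. The most credible variation for this purpose comes from cost shocks, such as movements in input prices or exchange rates. Yet cost shocks are widely regarded as insufficient. With $J$ products, inverse demand depends on $J$ prices and $J$ shares, all endogenous. Berry and Haile (2014, 2021) therefore call for $2J$ instruments, half of them exogenous product characteristics.

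Borusyak, Caceres Bravo, and Hull (2025, henceforth BCH) propose estimating the mixed logit model of Berry, Levinsohn, and Pakes (1995) from cost shocks, leaving characteristics endogenous. They obtain local identification under an assumed rank condition. They also obtain nonparametric identification under completeness, provided price has no random coefficient. Borusyak, Chen, Hull, and Lei (2026) remove that proviso. In exchange they need $J$ characteristics that vary across markets and proxy for the demand shocks, along with a condition they call faithfulness. The count is still $2J$, and the argument does not apply when every market has the same products, as in Nevo (2001).

This paper shows that cost shocks suffice on their own. Holding characteristics fixed, Theorem 1 globally identifies the joint distribution of price sensitivity and product tastes in mixed logit demand. Prices may depend on the demand shocks in an unknown way. The relevance condition involves only observables: cost shocks move prices over a cone, with a light-tailed first-stage residual. Two shocks are enough for almost every matrix of exposures, however many products there are. Proposition 1 shows that one shock can fail for every vector of positive exposures, so two is the exact number.

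Three further results extend this finding. First, arbitrarily small shocks suffice if unobserved costs have a normal component or markups are analytic. This covers Bertrand pricing under any ownership structure. Second, the moment conditions of BCH, which are linear in the demand residual, identify the model when price has no random coefficient but can fail when it does. Applying recentered instruments to nonlinear functions of the residual repairs this and gives a consistent estimator. Third, logit errors can be dropped if prices admit a control function.

These results have limits. Utility is linear in price and additive in the demand shock, which is more structure than Borusyak et al. (2026) impose. Price sensitivity must be bounded away from zero. This allows a shifted lognormal price coefficient, but not a normal or unshifted lognormal one. The proofs also work at high prices, reached either in the data or by analytic continuation, and I make no claim about rates of convergence.

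The paper bears on two lines of work. The first identifies distributions of random coefficients. Fox, Kim, Ryan, and Bajari (2012) recover moments of tastes by expanding the logit formula, in a model without market-level demand shocks. Dunker, Hoderlein, and Kaido (2022) and Wang (2023) allow such shocks but use exogenous characteristics and completeness. Lu, Shi, and Tao (2023) let the number of products grow. Berry and Haile (2024) dispense with exogenous characteristics by using micro data. I know of no earlier result that identifies the model from market-level data with neither variation in characteristics nor a high-level injectivity condition.

The second line uses full independence of instruments. Torgovitsky (2015) and D'Haultfœuille and Février (2015) show that it lowers instrument requirements in triangular models, but oligopoly pricing is generally not triangular. Benkard and Berry (2006) show that independence can fail to identify systems of equations, because the errors can be rotated without changing their distribution. Chernozhukov, Galichon, Henry, and Pass (2021) and Gunsilius (2018) exclude rotations by optimal transport, taking the error distribution as known. Section 4 uses their idea after first identifying that distribution.

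Section 2 explains the argument in an example. Section 3 states the mixed logit results, Section 4 drops the logit errors, and Section 5 concludes. Proofs are in Appendix A.

## 2 Motivating Example: Two Products with Correlated Tastes

This section is informal. Consumer $i$ gets utility $\xi_j+\eta_{ij}-\alpha p_j+\varepsilon_{ij}$ from product $j\in\{1,2\}$, with logit errors $\varepsilon_{ij}$ and the normalization $\mathbb E[e^{\eta_j}]=1$. Write $m_{jl}=\mathbb E[e^{\eta_j+\eta_l}]$. When costs are high, shares are small and

$$
\log s_1\approx \xi_1-\alpha p_1-m_{11}s_1-m_{12}s_2 .
$$

Suppose a researcher gets only the substitution parameter wrong, using $\tilde m_{12}>m_{12}$. Her demand residual then exceeds $\xi_1$ by about $(\tilde m_{12}-m_{12})s_2$. This error is positive however firms set prices, and it vanishes as costs rise. Her residual therefore depends on the cost shocks, and the data reject her model. The sign of the error does the work usually done by completeness.

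A random coefficient on price creates two difficulties. The constant $\tilde m_{12}-m_{12}$ becomes a difference of Laplace transforms in prices, which can change sign infinitely often. Terms of different orders can also cancel: a first-order error among consumers with price coefficient $4$ decays at the same rate as a second-order error among those with coefficient $2$.

The general proof handles the first difficulty by finding cost levels near which the Laplace transforms behave like pure exponentials. It handles the second by using the whole distribution of the residual. At those cost levels the leading error is triangular across products, and a triangular displacement, unlike a rotation, must change the distribution.

## 3 General Approach

### 3.1 Setting

A researcher observes the joint distribution across markets of shares $s$, prices $p\in\mathbb R^J$, and cost shocks $g\in\mathbb R^K$. Everything is conditional on product characteristics and any other controls. These need not vary, and they may be related to the demand shocks in any way.

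Consumer $i$ has utility $\xi_j+\eta_{ij}-\alpha_ip_j+\varepsilon_{ij}$ for product $j$ and $\varepsilon_{i0}$ for the outside good, with independent logit errors. The demand shock $\xi\in\mathbb R^J$ includes the mean effect of characteristics. The coefficients $(\alpha_i,\eta_i)\in(0,\infty)\times\mathbb R^J$ have distribution $F$. Shares are $s=\mathcal S(\xi,p;F)$, where

$$
\mathcal S_j(\xi,p;F)=\mathbb E_F[\pi_j],\qquad \pi_j=\frac{y_j}{1+\sum_l y_l},\qquad y_j=e^{\xi_j+\eta_j-\alpha p_j}. \tag{1}
$$

The usual specification sets $\eta_{ij}=x_j\cdot\beta_i$. If the matrix of characteristics has full column rank, $F$ then determines the distribution of $(\alpha_i,\beta_i)$. By Berry (1994), $\xi\mapsto\mathcal S(\xi,p;F)$ is a bijection onto the interior of the simplex. Its inverse is denoted $\mathcal D(s,p;F)$.

Call a random vector $v$ *light-tailed* if $\mathbb E[e^{\lambda\|v\|}]<\infty$ for every $\lambda$. Bounded and normal vectors are examples. Let $\mathcal F$ contain every $F$ for which $\eta$ is light-tailed and $a=\operatorname{ess\,inf}\alpha>0$. Dependence between $\alpha$ and $\eta$ is unrestricted.

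Write $\tilde F\simeq F$ if the two differ by a constant added to $\eta$. Such a constant is absorbed by $\xi$, so both give the same counterfactual shares $\mathcal S(\mathcal D(s,p;F),p^*;F)$ in every market and at every price $p^*$.

**Assumption 1** (Exogenous cost shocks). *The demand shock $\xi$ is independent of $g$, has a density, and is light-tailed.*

A candidate $\tilde F\in\mathcal F$ *fits the data* if $\mathcal D(s,p;\tilde F)$ is independent of $g$.

### 3.2 Identification with Unknown Conduct

**Assumption 2** (First stage). *For a $J\times K$ matrix $\Gamma$, prices satisfy $p=\Gamma g+u$, where:*

*(i) for each $\lambda$, $\mathbb E[e^{\lambda\|u\|}\mid g]$ is bounded;*

*(ii) there is a nonempty open cone $\mathcal C\subset\mathbb R^K$, with $\Gamma z\in(0,\infty)^J$ for all $z\in\mathcal C$, whose points lie within a fixed distance of the support of $g$.*

The residual $u$ may depend on $\xi$, on $g$, and on other unobservables of any dimension. Firms may compete, collude, or switch between equilibria. A nonlinear first stage is accommodated by replacing $g$ with a function of the shocks, such as $\mathbb E[p\mid g]$.

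Let $\mathbb N=\{0,1,\dots\}$. Call $\Gamma$ *separating* if $\Gamma^\top k$ and $\Gamma^\top l$ are linearly independent whenever $k,l\in\mathbb N^J$ are. Every $\Gamma$ of rank $J$ is separating, which covers product-specific shocks. For $K\ge2$, Lebesgue-almost every $\Gamma$ is separating, because each of the countably many pairs $(k,l)$ excludes only the zeros of a nonzero polynomial. When $K<J$ the excluded null set contains the rational matrices, so the qualifier "almost every" matters.

For $k\in\mathbb N^J$ and $t\ge0$, define

$$
M_k(t)=\mathbb E_F\big[e^{k\cdot\eta-\alpha t}\big],
$$

and define $\tilde M_k$ in the same way from $\tilde F$.

**Theorem 1.** *Suppose $F\in\mathcal F$, Assumptions 1 and 2 hold, and $\Gamma$ is separating. If $\tilde F\in\mathcal F$ fits the data then, after a constant is added to $\eta$ under $\tilde F$,*

$$
\tilde M_k=M_k\qquad\text{for all }k\in\mathbb N^J\setminus\{0\}. \tag{2}
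$$

*Consequently $\tilde F\simeq F$ if either (a) $\eta$ is bounded under $F$, or (b) $\eta$ is normal given $\alpha$ under both $F$ and $\tilde F$.*

Case (a) is fully nonparametric, and the candidate need not have bounded tastes. In case (b), the distribution of $\alpha$ and the conditional mean and covariance of $\eta$ are nonparametric, and the covariance may be singular. In both cases all price elasticities and price counterfactuals are identified in every market.

The theorem applies with $K=2$. That number cannot be lowered.

**Proposition 1.** *Let $J\ge2$, $K=1$, and let $\Gamma$ be any vector with positive entries. There are finitely supported $F,\tilde F\in\mathcal F$, and data generated by $F$ satisfying Assumptions 1 and 2, such that $\tilde F$ fits the data but gives incorrect price counterfactuals in almost every market.*

### 3.3 Small Cost Shocks

Theorem 1 is an argument at infinity, in the tradition of Chamberlain (1986). A bounded shock requires some restriction on supply, since markups could otherwise offset it exactly. Smoothness is enough. Let $c^-$ denote the componentwise negative part of $c$.

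**Assumption 3** (Smooth supply). *Marginal costs are $c=\Gamma g+\omega$ and prices are $p=c+m(c,\xi,\zeta)$. The unobservables $(\xi,\omega,\zeta)$ are independent of $g$, and $\omega$ is light-tailed. The unknown measurable markup function satisfies*

$$
\|m(c,\xi,\zeta)\|\le C(1+\|\xi\|+\|c^-\|). \tag{3}
$$

*The support of $g$ contains an open set, and $\Gamma z\in(0,\infty)^J$ for some $z$. In addition, one of the following holds:*

*(i) $\omega=\omega^0+\omega^1$, where $\omega^1$ is nondegenerate normal and independent of $(\xi,\omega^0,\zeta)$;*

*(ii) $(\xi,\omega)$ is bounded, $m=m(c,\xi)$ is real-analytic on $\mathbb R^{2J}$, and $\alpha$ is bounded under $F$ and under each candidate.*

**Theorem 2.** *Theorem 1 holds with Assumption 3 in place of Assumption 2.*

The open set can be arbitrarily small. In case (ii), all observed prices can then lie in a small compact set. The proof is by analytic continuation, as in the completeness arguments for exponential families used by Newey and Powell (2003).

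The growth bound (3) holds in the standard oligopoly model.

**Lemma 1.** *Suppose $F\in\mathcal F$, and both $\alpha$ and $\mathbb E[e^{3\|\eta\|}\mid\alpha]$ are bounded. Under any partition of products among firms, the Bertrand first-order conditions have a solution, and every solution satisfies (3).*

In case (i) the solution need not be unique, because $\zeta$ can select among solutions. The researcher need not know who owns which product.

### 3.4 Recentered Instruments and Estimation

Recentered instruments are functions of the shocks with their means removed (Borusyak and Hull, 2023). BCH require the demand residual to be orthogonal to such instruments. Orthogonality to all of them means that

$$
\mathbb E[\mathcal D(s,p;\tilde F)\mid g]\ \text{ is constant}. \tag{4}
$$

**Proposition 2.** *(a) If $\alpha$ is nonrandom under $F$ and under $\tilde F$, Theorems 1 and 2 hold when $\tilde F$ is only required to satisfy (4).*

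*(b) For every $J$, there are finitely supported $F\not\simeq\tilde F$ in $\mathcal F$, and data generated by $F$ satisfying Assumptions 1 and 2 with $\Gamma=I$, such that (4) holds.*

Part (a) covers the baseline simulation design of BCH, which has normal tastes, normal shocks, and Bertrand prices. Their conditional moment restriction therefore has a unique solution in that design. Part (b) shows that, with a nonparametric random coefficient on price, the mean of the residual is not enough.

The remedy is to pair recentered instruments with transformations of the residual. Given $n$ independent and identically distributed markets, let

$$
Q_n(\tilde F)=\int\Big|\frac1n\sum_{m=1}^n\Big(e^{\mathrm i\tau\cdot g_m}-\frac1n\sum_{m'=1}^ne^{\mathrm i\tau\cdot g_{m'}}\Big)e^{\mathrm i\lambda\cdot\mathcal D(s_m,p_m;\tilde F)}\Big|^2d\Phi(\tau,\lambda),
$$

where $\Phi$ is the standard normal distribution on $\mathbb R^{K+J}$. This is a distance from independence in the spirit of Brown and Wegkamp (2002). Let $\mathcal F_B$ contain the distributions on a compact set $B\subset(0,\infty)\times\mathbb R^J$ with $\mathbb E[\eta]=0$.

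**Proposition 3.** *If $F\in\mathcal F_B$ and the assumptions of Theorem 1 or 2 hold, any minimizer of $Q_n$ over $\mathcal F_B$ converges weakly to $F$, almost surely.*

## 4 Demand without Logit Errors

The preceding results use the logit formula to cope with unknown conduct. If price endogeneity can be removed by conditioning, that formula is unnecessary. For example, if $p=h(g)+u$ with $(\xi,u)$ independent of $g$, then prices are exogenous given the first-stage residual $u$. I treat any such residual as one of the controls.

Let utility be $\xi_j-\alpha_ip_j+\varepsilon_{ij}$, with zero utility for the outside good. Let $\alpha$ be bounded, and fix the scale of utility by setting $\operatorname{ess\,inf}\alpha=1$.

**Assumption 4.** *(i) The density $f(\varepsilon\mid\alpha)$ is positive and continuously differentiable in $\varepsilon$, and $\nabla_\varepsilon\log f$ is bounded. Uniformly in $\alpha$,*

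$$
\log f(\varepsilon\mid\alpha)=-\Lambda(\varepsilon)+o(\|\varepsilon\|)\quad\text{as }\|\varepsilon\|\to\infty,
$$

*where $\Lambda$ is continuous, positively homogeneous of degree one, and positive away from zero.*

*(ii) The shock $\xi$ has a continuous positive density and is independent of $p$. The support of $p$ contains a translate of a nonempty open cone in $(0,\infty)^J$.*

Part (i) restricts only smoothness and tails, and $\Lambda$ is unknown. It holds for every mixed logit model with bounded coefficients and $a>0$. It continues to hold after reweighting $f$ by $e^{\psi}$, for any bounded $C^1$ function $\psi$ with bounded gradient.

**Theorem 3.** *Suppose two models satisfy Assumption 4 and generate the same distribution of $(s,p)$. Then, for some $b\in\mathbb R^J$, their demand functions satisfy $\tilde{\mathcal S}(\xi+b,p)=\mathcal S(\xi,p)$ for all $\xi$ and all $p$ in the support of prices. Price counterfactuals are therefore identified on that support.*

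At high prices, the marginal consumers are those least sensitive to price. A price change then acts like a translation of $\xi$, which reveals the distribution of $\xi$. Once that distribution is known, optimal transport recovers demand at every other price.

Logit errors and the control function cannot both be dropped. Take $J=1$, $\alpha=1$, logistic $\varepsilon$, and $p=g+u$, where $u$ is uniform on $[0,1]$ and $\xi,g,u$ are independent. Let $T(y)=y+0.1\sin(2\pi y)$, an increasing function, and set $\tilde\xi=p+T(\xi-p)$. Given $(\xi,g)$, the fractional part of $\xi-p$ is uniform, so $\tilde\xi$ is independent of $g$. Shares equal the logistic function of $T^{-1}(\tilde\xi-p)$. This second model satisfies Assumption 4(i) and has different price elasticities.

## 5 Conclusion

In random coefficient models, the structure of utility can replace instruments for shares. Two cost shocks identify mixed logit demand for any number of products, without variation in characteristics or knowledge of conduct. When price sensitivity is heterogeneous, this can require more of the demand residual than its mean.

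Three questions remain open. The first is how precisely particular counterfactuals can be estimated. The second is whether price sensitivity can be allowed to approach zero. The third is whether Theorem 3 extends to Bertrand pricing, which generally has no control function.

## A Theoretical Appendix

Tildes refer to the candidate model, $e_j$ is the $j$th unit vector, and $M_j=M_{e_j}$. For $k\in\mathbb N^J$, write $|k|=\sum_jk_j$ and $k!=\prod_jk_j!$. The constant $C$ may change between lines. The error in the candidate's residual is

$$
\Delta(\xi,p)=\mathcal D(\mathcal S(\xi,p;F),p;\tilde F)-\xi .
$$

### A.1 Preliminary Lemmas

The first lemma is classical. Simon (1999) uses the fact in part (b) in a similar way, to locate the first point at which two potentials differ.

**Lemma A1.** *(a) For $F\in\mathcal F$, $M_k(t)=e^{-at+o(t)}$ and $(\log M_k)'(t)\to-a$ as $t\to\infty$.*

*(b) Let $\mu$ be a nonzero finite signed measure on $[0,\infty)$ with smallest support point $a_\mu$. Then $\bar L(\zeta)=\int e^{-(\alpha-a_\mu)\zeta}d\mu(\alpha)$ is bounded and holomorphic on $\operatorname{Re}\zeta>0$, and $\limsup_{t\to\infty}t^{-1}\log|\bar L(t)|=0$.*

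*Proof.* (a) The first claim follows from the definition of $a$. The second then follows because $\log M_k$ is convex.

(b) Only the last claim needs proof, and we may take $a_\mu=0$. If it fails, $e^{\epsilon\zeta}\bar L(\zeta)$ is bounded on the positive real axis for some $\epsilon>0$. This function is also bounded on the imaginary axis and is of exponential type. By the Phragmén–Lindelöf theorem, applied in each quadrant, it is bounded on the half-plane. For $\sigma>0$, Laplace inversion gives

$$
\int(x-\alpha)^+d\mu(\alpha)=\frac1{2\pi \mathrm i}\int_{\operatorname{Re}\zeta=\sigma}\frac{e^{x\zeta}\bar L(\zeta)}{\zeta^2}\,d\zeta=O\big(e^{(x-\epsilon)\sigma}/\sigma\big).
$$

Letting $\sigma\to\infty$, the left side vanishes for all $x<\epsilon$. Its second distributional derivative is $\mu$, so $\mu$ vanishes on $[0,\epsilon)$, a contradiction. ∎

The next lemma finds points at which such a function is nearly flat and not too small. They play the role of Pólya peaks in the theory of entire functions.

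**Lemma A2.** *Let $f$ be a bounded holomorphic vector-valued function on $\operatorname{Re}\zeta>0$ with $\limsup_{t\to\infty}t^{-1}\log\|f(t)\|=0$. There are $t_n\to\infty$ such that $\|f(t_n)\|=e^{o(t_n)}$ and, uniformly over real $|v|\le t_n/100$,*

$$
\|f(t_n+v)-f(t_n)\|\le o(1)\,\|f(t_n)\|\,e^{|v|}.
$$

*Proof.* Scale $f$ so that $\|f\|\le1$. Choose $\tau_n\to\infty$ and integers $d_n\to\infty$ with $d_n=o(\tau_n)$ and $\|f(\tau_n)\|\ge e^{-d_n}$, and drop the subscript. The function $h(x)=f(\tau(1+x/8))$ is holomorphic and bounded by one on $|x|<8$. By Cauchy's estimates, its Taylor polynomial $H$ of degree $d$ satisfies $\|h-H\|\le 8^{-d}\le e^{-2d}$ on $[-1,1]$.

Let $x_*$ maximize $(1-x^2)^d\|h(x)\|$ on $[-1,1]$, with maximum $W\ge e^{-d}$. Then $1-x_*^2\ge1/e$, so $|x_*|\le0.8$. The polynomial $(1-x^2)^dH$ has degree at most $3d$. On $[-1,1]$ it is within $We^{-d}$ of $(1-x^2)^dh$, and hence bounded by $2W$.

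By Bernstein's inequality, the derivative of this polynomial is at most $6dW/\sqrt{1-x^2}\le14dW$ in norm on $[-0.9,0.9]$. On that interval the logarithmic derivative of $(1-x^2)^d$ is at most $10d$ in absolute value. So for $|x-x_*|\le0.1$ and $\delta=d|x-x_*|$,

$$
\|h(x)-h(x_*)\|\le\|h(x_*)\|\left[e^{10\delta}-1+e^{10\delta}(2e^{-d}+14\delta)\right].
$$

Set $t=\tau(1+x_*/8)$ and $v=\tau(x-x_*)/8$. Then $|v|\le t/100$ implies $|x-x_*|\le0.1$. Since $\delta=8d|v|/\tau=o(1)|v|$, the bracket is $o(1)e^{|v|}$. Finally, $\|f(t)\|\ge W\ge e^{-d}$. ∎

**Lemma A3.** *Fix $F\in\mathcal F$, $w\in(0,\infty)^J$, $0<\gamma<a\min_jw_j$, and $\epsilon_t\to0$. The following hold as $t\to\infty$, uniformly over $\|\xi\|+\|p-tw\|\le\epsilon_tt$.*

*(a) $\mathcal S_j=e^{\xi_j}M_j(p_j)(1+O(e^{-\gamma t}))$ and $\partial\log\mathcal S_j/\partial\xi_l=\mathbf 1[j=l]+O(e^{-\gamma t})$.*

*(b) For each $N\ge1$, with $\theta_k=(-1)^{|k|-1}(|k|-1)!/k!$,*

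$$
\mathcal S_j=\sum_{1\le|k|\le N}\theta_kk_j\,e^{k\cdot\xi}M_k(k\cdot p)+O(\mathcal S_je^{-N\gamma t}).
$$

*(c) Suppose $\tilde F\in\mathcal F$ and $M_j/\tilde M_j\to1$ for all $j$. Let $R_j=1-\tilde{\mathcal S}_j(\xi,p)/\mathcal S_j(\xi,p)$. Then $R\to0$ and $\Delta_j=(1+o(1))R_j+O(e^{-\gamma t}\|R\|)$.*

*Proof.* By Lemma A1(a), $\mathbb E[\prod_jy_j^{k_j}]=e^{k\cdot\xi}M_k(k\cdot p)=e^{-at\,k\cdot w+o(t)}$. With $Y=\sum_ly_l$, this gives $\mathbb E[y_jY^N]=O(e^{-N\gamma t})\,\mathbb E[y_j]$.

Part (a) follows from $0\le y_j-\pi_j\le y_jY$ and $\partial\mathcal S_j/\partial\xi_l=\mathbf 1[j=l]\mathcal S_j-\mathbb E[\pi_j\pi_l]$. Part (b) follows from $|\pi_j-y_j\sum_{n<N}(-Y)^n|\le y_jY^N$ and the multinomial theorem.

For (c), let $h=\log\mathcal S(\xi,p)-\log\tilde{\mathcal S}(\xi,p)$, which tends to zero by (a). Consider the map

$$
d\mapsto d+\log\mathcal S(\xi,p)-\log\tilde{\mathcal S}(\xi+d,p).
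$$

It sends $0$ to $h$. By (a), with $\epsilon_t$ enlarged by $1/t$, it has Lipschitz constant $O(e^{-\gamma t})$ on the unit ball. It therefore has a fixed point $d=h+O(e^{-\gamma t}\|h\|)$. Invertibility of demand gives $d=\Delta$, and $h_j=-\log(1-R_j)$. ∎

### A.2 Proof of Theorem 1

Let $\nu$ and $\tilde\nu$ be the distributions of $\xi$ and $\tilde\xi=\xi+\Delta(\xi,p)$. For $z\in\mathcal C$, let $\mathbb P_z$ condition on $g$ lying in a ball around $z$. By Assumption 2(ii), one radius gives all these events positive probability. The proof uses the assumptions only through the separating property, the existence of a density for $\nu$, and the following fact.

**(P)** Under every $\mathbb P_z$, $z\in\mathcal C$, we have $\xi\sim\nu$, $\tilde\xi\sim\tilde\nu$, and $p=\Gamma z+U$. For every $\lambda$, $\sup_{z\in\mathcal C}\mathbb E_z[e^{\lambda(\|\xi\|+\|U\|)}]<\infty$.

**Step 1: Normalization.** Fix any $z\in\mathcal C$, and put $w=\Gamma z$ and $\psi_j=\log(M_j/\tilde M_j)$. Under $\mathbb P_{tz}$, the variables $\xi,\tilde\xi,U$ are tight as $t\to\infty$. Applying Lemma A3(a) to both sides of $\mathcal S(\xi,p)=\tilde{\mathcal S}(\tilde\xi,p)$ gives

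$$
\tilde\xi_j-\xi_j=\psi_j(tw_j+U_j)+o_P(1).
$$

By Lemma A1(a), $\psi_j'\to\tilde a-a$, so tightness forces $\tilde a=a$. Hence $\tilde\xi_j-\xi_j=\psi_j(tw_j)+o_P(1)$.

The vector $(\psi_j(tw_j))_j$ is therefore bounded, and each of its limit points $b$ makes $\tilde\nu$ the distribution of $\xi+b$. At most one $b$ has this property, so $\psi_j\to b_j$. Add $b$ to $\eta$ under $\tilde F$. This subtracts $b$ from $\tilde\xi$ and multiplies $\tilde M_j$ by $e^{b_j}$. We may thus assume

$$
\tilde\nu=\nu,\qquad M_j/\tilde M_j\to1 .
$$

**Step 2: Choosing the cost shocks.** Suppose (2) fails. The function $L_k=M_k-\tilde M_k$ is the Laplace transform of the signed measure $\mu_k(d\alpha)=\int_\eta e^{k\cdot\eta}(F-\tilde F)(d\alpha,d\eta)$. Call $k\ne0$ *active* if $\mu_k\ne0$, and then let $a_k\ge a$ be the smallest point of its support.

Because $\Gamma$ is separating, we can choose $z\in\mathcal C$ outside countably many hyperplanes so that $w=\Gamma z$ has distinct entries and

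$$
a_k\,k\cdot w\ne a_l\,l\cdot w\quad\text{for all linearly independent active }k,l. \tag{A1}
$$

Relabel the products so that $w_1<\dots<w_J$. For active $k$, define

$$
j(k)=\max\{j:k_j>0\},\qquad\kappa_k=a_kk-a\,e_{j(k)} .
$$

Since $\kappa_k\cdot w\ge a(|k|-1)w_1$, the minimum $r=\min_k\kappa_k\cdot w$ is attained on a nonempty finite set $\mathcal K$.

Put $\bar M_i(t)=e^{at}M_i(t)$ and $\bar L_k(t)=e^{a_kt}L_k(t)$, and let

$$
f_k(t)=\bar L_k(t\,k\cdot w)\prod_{i\ne j(k)}\bar M_i(tw_i),\qquad k\in\mathcal K .
$$

By Lemma A1, $f=(f_k)_{k\in\mathcal K}$ satisfies the hypotheses of Lemma A2. Take $t_n$ from that lemma, and pass to a subsequence on which $f(t_n)/\|f(t_n)\|\to A\ne0$. Define

$$
\rho_n=\frac{e^{-rt_n}\|f(t_n)\|}{\prod_i\bar M_i(t_nw_i)}=e^{-rt_n+o(t_n)} .
$$

For $k\in\mathcal K$, $j=j(k)$, $p=t_nw+U$, and $v=k\cdot U/k\cdot w$, we have the identity

$$
\frac{L_k(k\cdot p)}{M_j(p_j)}=e^{-rt_n-\kappa_k\cdot U}\,\frac{f_k(t_n+v)}{\bar M_j(t_nw_j+U_j)\prod_{i\ne j}\bar M_i((t_n+v)w_i)} .
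$$

Lemma A2 controls the numerator, and $(\log\bar M_i)'\to0$ controls the denominator. So for any $\epsilon_n\to0$, uniformly over $\|U\|\le\epsilon_nt_n$,

$$
\left|\frac{L_k(k\cdot p)}{\rho_nM_{j(k)}(p_{j(k)})}-A_ke^{-\kappa_k\cdot U}\right|\le o(1)\,e^{C\|U\|}. \tag{A2}
$$

**Step 3: The leading error.** Work under $\mathbb P_{t_nz}$. By (P) and Markov's inequality, we can let $\epsilon_n\to0$ so slowly that the event $G_n=\{\|\xi\|+\|U\|\le\epsilon_nt_n\}$ fails with probability at most $e^{-(r+1)t_n}=o(\rho_n)$.

Take $N$ with $N\gamma>r$ and $N\ge\max_{k\in\mathcal K}|k|$. On $G_n$, Lemma A3(a) and (b) give

$$
R_j=(1+o(1))\sum_{1\le|k|\le N}\theta_kk_j\,e^{(k-e_j)\cdot\xi}\frac{L_k(k\cdot p)}{M_j(p_j)}+o(\rho_n).
$$

Only active $k$ with $k_j>0$ contribute. Such a term is at most $\exp\{-(a_kk\cdot w-aw_j)t_n+o(t_n)\}$ in absolute value. Because $w_j\le w_{j(k)}$, with equality only if $j=j(k)$, the term is $o(\rho_n)$ unless $k\in\mathcal K$ and $j=j(k)$.

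By (A2) and Lemma A3(c), uniformly on $G_n$ we have $\Delta\to0$ and

$$
\|\Delta/\rho_n-V(\xi,U)\|\le o(1)\,e^{C(\|\xi\|+\|U\|)}, \tag{A3}
$$

where

$$
V_j(\xi,U)=\sum_{k\in\mathcal K:\ j(k)=j}\theta_kk_jA_k\,e^{(k-e_j)\cdot\xi-\kappa_k\cdot U}.
$$

**Step 4: The error changes the distribution.** Let $\phi$ be bounded with bounded first and second derivatives. Since $\xi$ and $\xi+\Delta$ have the same distribution,

$$
0=\rho_n^{-1}\,\mathbb E_{t_nz}[\phi(\xi+\Delta)-\phi(\xi)].
$$

The complement of $G_n$ contributes $o(1)$. On $G_n$, apply Taylor's theorem, (A3), and the moment bounds in (P). This yields $\mathbb E_{t_nz}[\nabla\phi(\xi)\cdot V(\xi,U)]\to0$. Pass to a subsequence on which $(\xi,U)$ converges in distribution. By uniform integrability, the limit satisfies

$$
\mathbb E[\nabla\phi(\xi)\cdot V(\xi,U)]=0,\qquad\xi\sim\nu. \tag{A4}
$$

Let $j$ be the smallest value of $j(k)$ among those $k\in\mathcal K$ with $A_k\neq0$. Then $V_i=0$ for $i<j$. All $k\in\mathcal K$ with $j(k)=j$ have $a_kk\cdot w=r+aw_j$. By (A1) they are proportional, so they share the same vector $a_kk$, and hence the same $\kappa_k=\kappa$. Thus

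$$
V_j(\xi,U)=e^{-\kappa\cdot U}Q(\xi_1,\dots,\xi_j),
$$

where $Q$ is a nontrivial linear combination of distinct exponentials.

Take any smooth, compactly supported $\chi\ge0$ on $\mathbb R^j$, and set

$$
\phi(\xi)=\int_{-\infty}^{\xi_j}(\chi Q)(\xi_1,\dots,\xi_{j-1},x)\,dx .
$$

This $\phi$ is admissible and does not depend on $\xi_i$ for $i>j$. Equation (A4) becomes $\mathbb E[\chi Q^2e^{-\kappa\cdot U}]=0$. As $\chi$ is arbitrary, $Q=0$ almost surely under $\nu$. But $Q$ is a nonzero analytic function and $\nu$ has a density. This contradiction proves (2).

**Step 5: From moments to distributions.** In case (a), fix $t$ and weight both $F$ and $\tilde F$ by $e^{\eta_1-\alpha t}$. By (2), the vector $(e^{\eta_j})_j$ has the same moments under the two weighted measures. It has compact support under the first, so these moments determine its distribution. Hence $\mathbb E[e^{\eta_1-\alpha t}\mathbf 1[\eta\in B]]$ agrees for all $t\ge0$ and all Borel $B$. Uniqueness of Laplace transforms gives $\tilde F=F$.

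In case (b), let $G$ be the distribution of $\alpha$, and let $\bar\eta(\alpha)$ and $\Sigma(\alpha)$ be the conditional mean and covariance of $\eta$. By (2), the measures $\exp(k\cdot\bar\eta+k\cdot\Sigma k/2)\,dG$ agree across the two models for every $k\ne0$. So $G$ and $\tilde G$ are equivalent. For almost every $\alpha$, the polynomial

$$
k\mapsto\log\frac{d\tilde G}{dG}+k\cdot(\tilde{\bar\eta}-\bar\eta)+\tfrac12k\cdot(\tilde\Sigma-\Sigma)k
$$

vanishes on $\mathbb N^J\setminus\{0\}$. All its coefficients are therefore zero, and $\tilde F=F$. ∎

### A.3 Proofs of Theorem 2 and Lemma 1

**Theorem 2.** For every $z\in\mathbb R^K$, let $\mathbb P_z$ be the distribution generated by the model when $g$ is set to $z$. I claim that $z\mapsto\mathbb E_z[e^{\mathrm i\lambda\cdot\tilde\xi}]$ is real-analytic for each $\lambda$.

In case (i), integrate out $(\xi,\omega^0,\zeta)$. What remains is the convolution of a bounded function with a normal density, evaluated at $\Gamma z$, which is analytic.

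In case (ii), $\alpha$ is bounded, so the integrand in (1) is uniformly bounded and holomorphic in a complex neighborhood of the real $(\xi,p)$. Thus $\mathcal S$ and $\tilde{\mathcal S}$ are analytic. The Jacobian of $\tilde{\mathcal S}$ in $\xi$ is positive definite, so its inverse is analytic too. Then $\tilde\xi$ is analytic in $(z,\xi,\omega)$, and integrating over the compact support of $(\xi,\omega)$ preserves analyticity in $z$.

If $\tilde F$ fits the data, this function is constant for almost every value of $g$. By continuity it is constant on the support of $g$, and by analyticity on all of $\mathbb R^K$. So $\tilde\xi$ has the same distribution under every $\mathbb P_z$.

On the cone $\mathcal C=\{z:\Gamma z\in(0,\infty)^J\}$ we have $\|c^-\|\le\|\omega\|$. Hence $U=\omega+m$ satisfies $\|U\|\le C(1+\|\xi\|+\|\omega\|)$. This verifies (P), and Section A.2 applies. ∎

**Lemma 1.** If $\mathcal J$ is the set of products of the firm that owns $j$, the first-order condition is

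$$
m_j\,\mathbb E[\alpha\pi_j]=\mathbb E[\pi_j]+\mathbb E\Big[\alpha\pi_j\sum_{l\in\mathcal J}\pi_lm_l\Big]. \tag{A5}
$$

If the firm's smallest markup $m_j$ were nonpositive, then $\sum_{l\in\mathcal J}\pi_lm_l\ge m_j$, contradicting (A5). So all solutions are positive.

Now take any $m\ge0$. Put $v_l=\xi_l+\eta_l-\alpha c_l$ and $v_0=m_0=0$, and let $\pi_0$ be the probability of the outside good. Since $\pi_l\le e^{v_l-\alpha m_l}$, Jensen's inequality gives

$$
\alpha\sum_{l=0}^J\pi_lm_l\le\sum_{l=0}^J\pi_l\log\frac{e^{v_l}}{\pi_l}\le\log\sum_{l=0}^Je^{v_l}\le C(1+\|\xi\|+\|c^-\|)+\|\eta\| .
$$

Given $\alpha$, the probability $\pi_j$ is within a factor $e^{\pm2\|\eta\|}$ of its value at $\eta=0$. The conditional moment bound then gives $\mathbb E[\pi_j\|\eta\|]\le C\,\mathbb E[\pi_j]$.

So the right side of (A5), divided by $\mathbb E[\alpha\pi_j]\ge a\,\mathbb E[\pi_j]$, lies between $0$ and $C(1+\|\xi\|+\|c^-\|)$. This proves (3). Brouwer's theorem on the corresponding cube gives a solution. ∎

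### A.4 Proof of Proposition 1

Both counterexamples use the following construction.

**Lemma A4.** *Take a finite set $\mathcal K\subset\mathbb N^J\setminus\{0\}$, numbers $a_k>1$ and $C_k\ne0$, and $N\ge\max_{k\in\mathcal K}|k|$. There are $\epsilon>0$ and finitely supported $F\not\simeq\tilde F$ such that $M_j(t)\sim\tilde M_j(t)\sim e^{-t}/2$ and, for bounded $\xi$ and $p\ge0$,*

$$
\mathcal S(\xi,p)-\tilde{\mathcal S}(\xi,p)=\epsilon\sum_{k\in\mathcal K}C_k\,k\,e^{k\cdot\xi-a_kk\cdot p}+O\big(e^{-(N+1)\min_jp_j}\big).
$$

*Proof.* Choose a finite set $H\subset\mathbb R^J$ on which the functions $e^{l\cdot\eta}$, $0\le|l|\le N$, are linearly independent. Choose signed measures $\mu^k$ on $H$ with $\int e^{l\cdot\eta}d\mu^k=\mathbf 1[l=k]\,C_k/\theta_k$ for these $l$.

Let $F$ put mass $1/2$ on $(\alpha,\eta)=(1,0)$ and spread the rest evenly over $\{a_k:k\in\mathcal K\}\times H$. For small $\epsilon$, $\tilde F=F-\epsilon\sum_k\delta_{a_k}\otimes\mu^k$ is a probability distribution. It differs from $F$, and it is not a shift of $F$ because both have the same single atom at $\alpha=1$. The expansion follows from the geometric series used in Lemma A3(b). ∎

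Write $w=\Gamma$. The plan is to choose prices so that the candidate residual is $\xi\pm he_1$, with signs arranged to preserve a uniform distribution.

*Choice of coefficients.* Let $v^+=(n,1,\dots,1)$, $v^-=(1,n,\dots,n)$, and $\mathcal K^\pm=\{v^\pm+e_i:1\le i\le J\}$. For large $n$, the ratio $k_1w_1/k\cdot w$ exceeds $1/2$ on $\mathcal K^+$ and is below $1/2$ on $\mathcal K^-$. Each set is a basis of $\mathbb R^J$. We can write $e_1=\sum_{k\in\mathcal K^\pm}\lambda_kk$, where the $\lambda_k$ are the entries of $e_1-v^\pm/(1+|v^\pm|)$ and are all nonzero.

Choose $r$ so large that $a_k=r/(k\cdot w)>1$ on $\mathcal K=\mathcal K^+\cup\mathcal K^-$. Put $\kappa_k=a_kk-e_1$, so that $\kappa_k\cdot w=r-w_1>0$ for every $k$. Within each of $\mathcal K^\pm$ the $\kappa_k$ are linearly independent. Indeed, taking the inner product of a linear relation with $w$ shows that its coefficients sum to zero, so it is also a relation among the $a_kk$. Hence the maps

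$$
\Theta^\pm(v)=\sum_{k\in\mathcal K^\pm}\lambda_k\,k\,e^{-\kappa_k\cdot v}
$$

equal $e_1$ at $v=0$ and have nonsingular derivatives there. By Brouwer's theorem, there is a closed ball $B$ around zero such that every continuous map sufficiently close to $\Theta^\pm$ on $B$ takes the value $e_1$.

The quantity $\kappa_k\cdot e_1$ is larger on $\mathcal K^+$ than on $\mathcal K^-$, while $\kappa_k\cdot w$ is constant. So some $d=e_1+\sigma w$ has $\kappa_k\cdot d>0$ on $\mathcal K^+$ and $\kappa_k\cdot d<0$ on $\mathcal K^-$. For $D>0$, set $u^\pm=\mp Dd$ and $C_k=\pm\lambda_ke^{\kappa_k\cdot u^\pm}$ on $\mathcal K^\pm$. Define

$$
\Psi(\xi,u)=\sum_{k\in\mathcal K}C_k\,k\,e^{(k-e_1)\cdot\xi-\kappa_k\cdot u}.
$$

As $D\to\infty$, $\pm\Psi(0,u^\pm+v)\to\Theta^\pm(v)$ uniformly on $B$. Fix $D$ large and then $\ell>0$ small, so that $\pm\Psi(\xi,u^\pm+\cdot)$ is within half the Brouwer tolerance of $\Theta^\pm$ for all $\xi\in[0,\ell]^J$. Apply Lemma A4 with $N$ so large that $N\min_jw_j>r$.

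*Choice of prices.* For large integers $t$, choose $h_t\sim2\epsilon e^{-(r-w_1)t}$ such that $\ell/h_t$ is an even integer. At $p=tw+u$ with $u$ bounded, Lemma A3(a) gives

$$
\tilde{\mathcal S}(\xi\pm h_te_1,p)-\tilde{\mathcal S}(\xi,p)=\pm\tfrac12h_t\,e^{\xi_1-p_1}(e_1+o(1)),
$$

where symmetry of the Jacobian bounds the cross effects. Combine this with Lemma A4 and divide by $\epsilon e^{-rt+\xi_1-u_1}$. The equation $\mathcal S(\xi,p)=\tilde{\mathcal S}(\xi\pm h_te_1,p)$ becomes $\pm\Psi(\xi,u)+o(1)=e_1$, with a continuous and uniformly small remainder.

So for all $t$ above some $T$, every $\xi\in[0,\ell]^J$, and either sign, there is a solution $u\in u^\pm+B$. The solution set has a closed graph in $\xi$, so a measurable selection exists.

Let $\xi$ be uniform on $[0,\ell]^J$, and let $g$ be independent of it with support on all integers $t\ge T$. Given $g=t$, cut the range of $\xi_1$ into intervals of length $h_t$. Use the solution with sign $+$ on odd intervals and sign $-$ on even ones. Then $\xi\mapsto\tilde\xi$ swaps adjacent slabs of the cube. Hence $\tilde\xi$ is uniform given every $t$, and $\tilde F$ fits the data.

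Assumptions 1 and 2 hold, since $u$ is bounded. As counterfactual prices rise along $w$, the ratio of the two predicted shares of product 1 tends to $e^{\pm h_t}\ne1$. ∎

### A.5 Proofs of Propositions 2 and 3

**Proposition 2(a).** With nonrandom $\alpha$,

$$
\frac{s_j}{s_0}=e^{\xi_j-\alpha p_j}\,\frac{\mathbb E[e^{\eta_j}\pi_0]}{\mathbb E[\pi_0]} .
$$

The last ratio is bounded above and away from zero, because $\pi_0$ is within a factor $e^{\pm\|\eta\|}$ of its value at $\eta=0$. The same holds for $\tilde F$, so $\Delta-(\tilde\alpha-\alpha)p$ is bounded.

By (4), $\mathbb E_z[\Delta]$ is constant on $\mathcal C$. Under Assumption 3 this follows from the continuation argument of Section A.3, which also applies to functions of linear growth. Since $\mathbb E_z[p]$ is unbounded, $\tilde\alpha=\alpha$, and so $\Delta$ is bounded. Shift $\eta$ under $\tilde F$ so that $\tilde M_j=M_j$. By Lemma A3(c), $\Delta\to0$ in probability along rays in $\mathcal C$. Hence $\mathbb E_z[\Delta]=0$.

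If (2) fails, Steps 2 and 3 apply unchanged. As $\Delta$ is bounded, the argument for (A4) gives $\mathbb E[V]=0$. Every active $k$ now has $a_k=\alpha$, so by (A1) each $V_j$ has at most one term. Some $V_j$ is therefore everywhere positive or everywhere negative, a contradiction. Step 5 completes the proof. ∎

**Proposition 2(b).** Apply Lemma A4 with $N=4$ and $\mathcal K=\{e_j,2e_j:1\le j\le J\}$. Take $(a_k,C_k)=(4,1)$ for $k=e_j$ and $(2,-1/2)$ for $k=2e_j$. Let $\mathcal C=\{z\in(0,\infty)^J:\max_jz_j<1.1\min_jz_j\}$. Uniformly over bounded $(\xi,u)$, as $\|z\|\to\infty$ in $\mathcal C$,

$$
e^{3z_j}R_j(\xi,z+u)\to2\epsilon\,e^{-3u_j}(1-e^{\xi_j}).
$$

The same limit holds for $e^{3z_j}\Delta_j$. To see this, apply Lemma A3(c) with $t=\min_jz_j$ and $\gamma=1/2$, along any sequence on which $z/t$ converges.

Let $\xi$ be uniform on $[-1,1]^J$, and set $u_j=\lambda_j\xi_j$ with $\lambda\in[0,1]^J$. The expectation of $e^{-3u_j}(1-e^{\xi_j})$ is $1-\sinh1<0$ at $\lambda_j=0$, and $\frac13\sinh3-\frac12\sinh2>0$ at $\lambda_j=1$. By the Poincaré–Miranda theorem, for all large $z\in\mathcal C$ some $\lambda(z)$ gives $\mathbb E[\Delta]=0$.

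Let $g$ be independent of $\xi$, with support on all sufficiently large integer points of $\mathcal C$. Setting $p_j=g_j+\lambda_j(g)\xi_j$ gives the required data. ∎

**Proposition 3.** The set $\mathcal F_B$ is weakly compact. For fixed $(s,p)$, the residuals $\mathcal D_j(s,p;\tilde F)$ are within $C(1+\|p\|)$ of $\log(s_j/s_0)$, uniformly over $\mathcal F_B$. Since $\mathcal S$ is jointly continuous in $(\xi,\tilde F)$ and invertible in $\xi$, $\mathcal D$ is continuous in $\tilde F$.

For each $(\tau,\lambda)$, the uniform law of large numbers therefore applies to the bounded sample covariance inside $Q_n$. By Fubini's theorem and dominated convergence, $Q_n$ converges uniformly, almost surely, to its continuous population counterpart. That function vanishes exactly when the joint characteristic function of $g$ and the residual factors, that is, when $\tilde F$ fits the data. By Theorem 1 or 2 and the normalization $\mathbb E[\eta]=0$, its only zero is $F$. ∎

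### A.6 Proof of Theorem 3

**Step 1: Derivatives of demand.** Set $e_0=0$ and $v_0=0$. For $0\le j<l\le J$, let $n_{jl}=e_j-e_l$, and let

$$
H_{jl}=\{v\in\mathbb R^J:v_j=v_l=\max_{0\le i\le J}v_i\}.
$$

The density of consumers on the margin between $j$ and $l$ is

$$
B_{jl}(\xi,p,\alpha)=\int_{H_{jl}}f(v-\xi+\alpha p\mid\alpha)\,dv>0,
$$

where the integral is over the $J-1$ free coordinates. Put $b_{jl}=\mathbb E[B_{jl}]$ and $b^*_{jl}=\mathbb E[(\alpha-1)B_{jl}]$. Then $\partial_\xi\mathcal S=L$ and $\partial_p\mathcal S=-L-L^*$, where

$$
L=\sum_{j<l}b_{jl}n_{jl}n_{jl}^\top,\qquad L^*=\sum_{j<l}b^*_{jl}n_{jl}n_{jl}^\top .
$$

The matrix $L$ is positive definite, and $\mathcal S(\cdot,p)$ is a diffeomorphism onto the interior of the simplex (Berry, 1994). Because $\nabla\log f$ is bounded, $\|\nabla_\xi b_{jl}\|\le Cb_{jl}$ and $\|\nabla_\xi b^*_{jl}\|\le Cb^*_{jl}$.

We also have

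$$
\|L^{-1}b_{jl}n_{jl}\|_\infty\le1. \tag{A6}
$$

To see this, let $x=L^{-1}n_{jl}$ and $x_0=0$. Each of $x_0,\dots,x_J$ other than $x_j$ and $x_l$ is a positively weighted average of the others, so all lie between $x_j$ and $x_l$. Thus $\|x\|_\infty\le n_{jl}\cdot x$. Moreover $n_{jl}\cdot x=x\cdot Lx\ge b_{jl}(n_{jl}\cdot x)^2$, which gives (A6).

**Step 2: High prices.** Take $w$ in the cone of Assumption 4(ii). For any fixed $q$, the price $tw+q$ is in the support when $t$ is large. By Assumption 4(i) and Laplace's method, uniformly in $\alpha$ and in bounded $(\xi,q)$,

$$
B_{jl}(\xi,tw+q,\alpha)=e^{-\alpha t\lambda_{jl}+o(t)},\qquad\lambda_{jl}=\min_{v\in H_{jl}}\Lambda(v+w).
$$

Here $\lambda_{jl}>0$, because $-w$ is outside the closed cone $H_{jl}$. Since $\operatorname{ess\,inf}\alpha=1$, it follows that $b^*_{jl}/b_{jl}\to0$.

Let $E=L^{-1}L^*$. By (A6), both $E$ and $\partial_{\xi_i}E=L^{-1}\partial_{\xi_i}L^*-L^{-1}(\partial_{\xi_i}L)E$ tend to zero, uniformly on bounded sets of $(\xi,q)$.

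Let $\Psi_{t,q}$ be the time-one map of the differential equation $d\xi/d\tau=(I+E(\xi,tw+\tau q))\,q$. Shares are constant along its solutions, so

$$
\mathcal S(\Psi_{t,q}(\xi),tw+q)=\mathcal S(\xi,tw).
$$

By Gronwall's inequality, $\Psi_{t,q}(\xi)\to\xi+q$ and $\partial_\xi\Psi_{t,q}\to I$ as $t\to\infty$.

**Step 3: The distribution of $\xi$.** This step follows the logic of comparing translation experiments (Torgersen, 1972). Let $\nu$ now denote the density of $\xi$, and let $h(s\mid p)$ be the continuous density of $\mathcal S(\xi,p)$. The distribution of $\mathcal S(\xi,p)$ is weakly continuous in $p$, so $h(\cdot\mid p)$ is the same in both models at every $p$ in the support. At $s=\mathcal S(\xi,tw)$, a change of variables gives

$$
\frac{h(s\mid tw+q)}{h(s\mid tw)}=\frac{\nu(\Psi_{t,q}(\xi))\det\partial_\xi\Psi_{t,q}(\xi)}{\nu(\xi)}\to\frac{\nu(\xi+q)}{\nu(\xi)} .
$$

For any finite set of $q$, the joint distribution of the left side under $s\sim h(\cdot\mid tw)$ is common to the two models. So is the distribution of the random sequence $(\nu(\xi+q)/\nu(\xi))_{q\in\mathbb Q^J}$.

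In each model the possible values of this sequence form a $\sigma$-compact set of probability one, so the two sets intersect. Hence there are $x,\tilde x$ such that

$$
\frac{\nu(x+q)}{\nu(x)}=\frac{\tilde\nu(\tilde x+q)}{\tilde\nu(\tilde x)}
$$

for all rational $q$, and by continuity for all $q$. Integrating over $q$ gives $\nu(x)=\tilde\nu(\tilde x)$. So $\tilde\nu$ is the density of $\xi+b$, with $b=\tilde x-x$.

**Step 4: Demand at every price.** Fix $p$ in the support. Both $\mathcal S(\cdot,p)$ and $\tilde{\mathcal S}(\cdot+b,p)$ are gradients of convex functions, namely expected maximum utility. Both carry $\nu$ to $h(\cdot\mid p)$. McCann (1995) shows that two gradients of convex functions that carry one absolutely continuous probability measure to the same target agree almost everywhere under that measure. Since $\nu$ is positive and both maps are continuous, they agree everywhere. ∎
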